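# A short proof that Steinberg groups are amalgams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allcock gave an explicit Curtis–Tits presentation for the Steinberg groups of spherical, affine and many other Kac–Moody root systems over commutative rings. We give a short proof of the full result, including the affine case, which originally required a second paper. The proof needs no linear representation of the Steinberg group, no description of reflection centralizers, and no case analysis of affine root systems.

## 1. Introduction

Let $A$ be a generalized Cartan matrix and $R$ a commutative ring. The Steinberg group $\mathrm{St}_A(R)$ of Tits [T] and Morita–Rehmann [MR] has a Chevalley relation for each prenilpotent pair of real roots. Allcock's pre-Steinberg group $\mathrm{PSt}_A(R)$ keeps only the Chevalley relations of pairs whose span contains finitely many roots. Section 2 gives the definitions.

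A Dynkin diagram is *spherical* if its Weyl group is finite, and *$n$-spherical* if all its subdiagrams with at most $n$ nodes are spherical. Call an edge *deficient* if it is a double bond and $R$ has a quotient $\mathbb F_2$, or a triple bond and $R$ has a quotient $\mathbb F_2$ or $\mathbb F_3$.

**Theorem A.** *The natural map $\mathrm{PSt}_A(R)\to\mathrm{St}_A(R)$ is an isomorphism if either*

1. *$A$ is 2-spherical and every three-node subdiagram containing a deficient edge is spherical; or*
2. *$A$ is irreducible affine of rank at least 3.*

**Theorem B.** *For all $A$ and $R$, the group $\mathrm{PSt}_A(R)$ has the presentation (P1)–(P5) of §2.3. In particular, it is the direct limit of the groups $\mathrm{PSt}_B(R)$, where $B$ runs over the subdiagrams with one or two nodes.*

So in the cases of Theorem A, the Steinberg group is the amalgam of its Steinberg groups of ranks one and two.

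### Previous work

Theorem B is Allcock's [A1, Theorem 1.2 and Corollary 1.3]. Theorem A contains all of [A1, Theorem 1.1], whose four cases are: spherical; 3-spherical; 2-spherical without deficient edges; and our case (2). Our case (1) unifies the first three and is slightly more general. Over $\mathbb Z$, for example, it covers a triangle of single bonds with a tail ending in a double bond.

The amalgam theorem for Kac–Moody groups over fields is due to Abramenko–Mühlherr [AM]. Dennis–Stein [DS] announced the result for finite root systems over rings. Marquis–Mühlherr [MM] recently recovered the Kac–Moody version over valuation rings, without deficient edges, using twin chamber systems.

The only proof in full generality that I know is Allcock's. It has three substantial parts.

- The presentation is derived from generators for root stabilizers [A1, §§5, 7–9]. This rests on Brink's theorem on reflection centralizers [B], as refined in [A3].
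- The comparison with $\mathrm{St}$ uses the embedding of unipotent groups in $\mathrm{St}$. This is proved with the adjoint representation on an integral form of the enveloping algebra [A1, §§10–11].
- The affine case is completed in [A2], by case-by-case commutator calculations.

### What is new

The contribution is the proof. An elementary gluing lemma (Lemma 3) constructs homomorphisms from unipotent groups *into* $\mathrm{PSt}$, so no embedding theorem is needed. It gives Theorem A(1) by induction on length in the Weyl group. It gives Theorem A(2), for all affine types at once, by considering a longest root for which a relation fails. For Theorem B, a universal property of the set of roots (Lemma 5) replaces the whole analysis of stabilizers.

Several ingredients are known, and I reprove them. The rank two formulas are Demazure's [D]. Lemma 4(b,c), and the use of the abelianization to prove it, come from [A1, §11]. Induction along a spherical coset comes from [AM] and [A1]. The last step of §6 shortens an argument in [A1, §6]. The induction in Lemma 5 is the familiar reduction to rank two for braid group actions; compare [J, 8.20] and [S, 9.3.5].

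Beyond standard facts about Kac–Moody root systems [K], the only input is Tits's construction of the objects in the definition of $\mathrm{St}$. I do not revisit the applications to finite presentability in [A1, §12].

## 2. Definitions

### 2.1. Roots

Let $I$ be the finite set of nodes and $V=\bigoplus_{i\in I}\mathbb R\alpha_i$. The Weyl group $W$ acts by $s_i\alpha_j=\alpha_j-A_{ij}\alpha_i$, where $A_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Let $m_{ij}$ be the order of $s_is_j$. "Root" means an element of $\Phi=W\{\alpha_i\}$. The height $\mathrm{ht}$ is the linear form equal to 1 on every $\alpha_i$.

For $J\subseteq I$, let $W_J$ and $\Phi_J$ be the standard subgroup and subsystem. Put $\Phi_w=\Phi^+\cap w\Phi^-$. If $u$ is the shortest element of $uW_J$, and $v\in W_J$, then
$$u\Phi_J^+\subseteq\Phi^+,\qquad \ell(uv)=\ell(u)+\ell(v),\qquad \Phi_{uv}=\Phi_u\sqcup u\Phi_v. \tag{1}$$
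A linear form on $V$ is *dominant* if it is nonnegative on every $\alpha_i$. The $W$-translates of dominant forms make up the *Tits cone*, which is convex [K, 3.12].

A set of roots is *prenilpotent* if some element of $W$ makes all its members positive and another makes them all negative. Equivalently, it is conjugate to a subset of some $\Phi_w$. It is *nilpotent* if it also contains $\theta(\alpha,\beta)=\Phi\cap(\mathbb N\alpha+\mathbb N\beta)$ whenever it contains $\alpha$ and $\beta$. Here $0\in\mathbb N$. Each $\Phi_w$ is nilpotent.

A pair $\{\alpha,\beta\}$ is *classical* if $\alpha+\beta\ne0$ and its span contains finitely many roots. Such pairs are prenilpotent.

### 2.2. Groups

Let $\mathfrak g$ be the complex Kac–Moody algebra, with Tits's sign convention $[e_i,f_i]=-\alpha_i^\vee$. The automorphisms
$$s_i^*=\exp(\operatorname{ad}e_i)\exp(\operatorname{ad}f_i)\exp(\operatorname{ad}e_i)$$
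generate a group $W^*$, which permutes the root spaces through $W$. The set $E=W^*\{\pm e_i\}$ meets each real root space $\mathfrak g_\alpha$ in a pair $E_\alpha$ of opposite vectors [T, §3.3].

For $e\in E_\alpha$, define $e^-\in E_{-\alpha}$ by $[e,e^-]=-\alpha^\vee$. Define $s_e^*$ by the formula above, with $e,e^-$ in place of $e_i,f_i$. These constructions are $W^*$-equivariant. By $\mathfrak{sl}_2$-theory,
$$s_e^*e=e^-,\qquad s_{-e}^*=(s_e^*)^{-1},\qquad (s_e^*)^2=(-1)^{\langle\alpha^\vee,\beta\rangle}\ \text{ on }\mathfrak g_\beta. \tag{2}$$

The root group $U_\alpha\cong(R,+)$ has two parametrizations $x_e$, for $e\in E_\alpha$, related by $x_{-e}(t)=x_e(-t)$.

To a nilpotent set $\Psi$, Tits [T, §3.4] attaches a nilpotent group $U_\Psi$. It is the group of $R$-points of an integral form of the unipotent group with Lie algebra $\bigoplus_{\gamma\in\Psi}\mathfrak g_\gamma$. It contains the $U_\gamma$ for $\gamma\in\Psi$, and **the product map $\prod_{\gamma\in\Psi}U_\gamma\to U_\Psi$ is bijective in every order**. For $\alpha,\beta\in\Psi$ it satisfies the *Chevalley relation*
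$$[x_{e_\alpha}(t),x_{e_\beta}(u)]=\prod_{\substack{\gamma=m\alpha+n\beta\in\Phi\\ m,n\ge1}}x_{e_\gamma}(C_\gamma t^mu^n).$$
Here $[x,y]=xyx^{-1}y^{-1}$ and $e_\gamma\in E_\gamma$. The relation has several *forms*, according to the order of $\alpha,\beta$ and of the factors. The integers $C_\gamma$ are computed over $\mathbb C$, with $x_e(t)=\exp(te)$. Thus they do not depend on $\Psi$, and $W^*$ permutes the Chevalley relations.

For $r\in R^\times$, put $\tilde s_e(r)=x_e(r)x_{e^-}(1/r)x_e(r)$. The group $\mathrm{St}=\mathrm{St}_A(R)$ is the free product of the $U_\alpha$, modulo all forms of the Chevalley relations of all prenilpotent pairs, and modulo
$$\tilde s_e(r)\,x_c(t)\,\tilde s_e(r)^{-1}=x_{s_e^*c}\bigl(r^{-\langle\alpha^\vee,\beta\rangle}t\bigr)\qquad(e\in E_\alpha,\ c\in E_\beta). \tag{3}$$
The group $\mathrm{PSt}$ is defined in the same way, with Chevalley relations only for classical pairs. The group $W^*$ acts on both.

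### 2.3. The presentation

Suppose $i\ne j$ and $m_{ij}<\infty$. Let $p_{ij}=\cdots s_js_i$ be the alternating word of length $m_{ij}-1$ ending in $s_i$. Then $p_{ij}\alpha_j=\alpha_k$, where $k=k(i,j)$ is $i$ if $m_{ij}=3$, and is $j$ otherwise. Write $p_{ij}^*$ and $P_{ij}$ for the same word in the letters $s^*$ and $S$.

The generators are $S_i$ and $X_i(t)$, for $i\in I$ and $t\in R$. The following relations are [A1, (7.1)–(7.26)], regrouped.

**(P1)** $X_i(t)X_i(u)=X_i(t+u)$.

**(P2)** For all $i,j$, with $\epsilon=(-1)^{A_{ij}}$,
$$S_i^2S_jS_i^{-2}=S_j^{\epsilon},\qquad S_i^2X_j(t)S_i^{-2}=X_j(\epsilon t).$$

**(P3)** For $i\neq j$ with $m_{ij}<\infty$, and $k=k(i,j)$,
$$P_{ij}S_jP_{ij}^{-1}=S_k,\qquad P_{ij}X_j(t)P_{ij}^{-1}=X_k(t).$$
The first of these is the braid relation.

**(P4)** If $m_{ij}=2$, then $[X_i(t),X_j(u)]=1$. For each ordered pair of nodes $(a,b)$ with $A_{ba}=-1$ and $q=-A_{ab}\in\{1,2,3\}$, put
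$$X_{a'}=S_bX_aS_b^{-1},\quad X_{b'}=S_aX_bS_a^{-1},\quad X_{a''}=S_aX_{a'}S_a^{-1},\quad X_{b''}=S_bX_{b'}S_b^{-1},$$
and impose the relations below. Omitted arguments are arbitrary.

For $q=1$:
$$[X_a,X_{b'}]=1,\qquad [X_a(t),X_b(u)]=X_{b'}(tu).$$

For $q=2$:
$$\begin{gathered}
[X_{b'},X_{a'}]=[X_b,X_{b'}]=1,\qquad [X_a(t),X_{a'}(u)]=X_{b'}(-2tu),\\
[X_a(t),X_b(u)]=X_{a'}(-tu)\,X_{b'}(t^2u).
\end{gathered}$$

For $q=3$:
$$\begin{gathered}
[X_b,X_{b''}]=[X_{a''},X_{b''}]=[X_{b'},X_{a'}]=1,\\
[X_b(t),X_{b'}(u)]=X_{b''}(tu),\qquad [X_a(t),X_{a''}(u)]=X_{b'}(3tu),\\
[X_a(t),X_{a'}(u)]=X_{a''}(-2tu)\,X_{b'}(-3t^2u)\,X_{b''}(-3tu^2),\\
[X_a(t),X_b(u)]=X_{a''}(t^2u)\,X_{a'}(-tu)\,X_{b'}(t^3u)\,X_{b''}(-t^3u^2).
\end{gathered}$$

**(P5)** For $r\in R^\times$, put $\tilde s_i(r)=X_i(r)S_iX_i(1/r)S_i^{-1}X_i(r)$ and $\tilde h_i(r)=\tilde s_i(r)\tilde s_i(-1)$. For all $i,j$, impose $S_i=\tilde s_i(1)$ and
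$$\begin{aligned}
\tilde h_i(r)\,X_j(t)\,\tilde h_i(r)^{-1}&=X_j(r^{A_{ij}}t),\\
\tilde h_i(r)\,S_jX_j(t)S_j^{-1}\,\tilde h_i(r)^{-1}&=S_jX_j(r^{-A_{ij}}t)S_j^{-1}.
\end{aligned}$$

## 3. Rank two

**Lemma 1.**

(a) *If $i\ne j$ and $m_{ij}<\infty$, then $p_{ij}^*e_j=e_{k(i,j)}$.*

(b) *Read $X_i$ as $x_{e_i}$, and conjugation by $S_i$ as the action of $s_i^*$. Then every relation in (P4) is a Chevalley relation.*

(c) *Every classical pair of distinct roots is $W$-conjugate to a pair whose relation occurs in (P4). In particular, its span is conjugate to the span of two simple roots.*

*Proof.* Parts (a) and (b) are clear when $m_{ij}=2$. Otherwise take $a,b,q$ as in (P4), and put $v_n=(\operatorname{ad}e_a)^ne_b/n!$. The vectors $v_0,\dots,v_q$ span the $q$-th symmetric power of the standard $\mathfrak{sl}_2$-module. On it, $s_a^*$ acts through $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so
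$$s_a^*v_n=(-1)^nv_{q-n}.$$
The same rule for $b$ gives $s_b^*e_a=-v_1$ and $s_b^*v_1=e_a$. For $q=3$ it also gives $s_b^*v_3=z:=[e_b,v_3]$ and $s_b^*z=-v_3$. Finally, $s_b^*$ fixes $v_2$ and $s_a^*$ fixes $z$, because the relevant root strings have one element.

Applying the two automorphisms alternately therefore gives
$$\begin{array}{lll}
q=1:& e_b\mapsto v_1\mapsto e_a;\\
q=2:& e_b\mapsto v_2\mapsto v_2\mapsto e_b, & e_a\mapsto -v_1\mapsto v_1\mapsto e_a;\\
q=3:& e_b\mapsto v_3\mapsto z\mapsto z\mapsto -v_3\mapsto e_b,\quad & e_a\mapsto -v_1\mapsto v_2\mapsto v_2\mapsto v_1\mapsto e_a.
\end{array}$$
This proves (a). It also shows that $X_{a'},X_{b'}$ correspond to $-v_1,v_q$, and that for $q=3$ the maps $X_{a''},X_{b''}$ correspond to $v_2,z$.

Among the $v_n$ and $z$, the only nonzero brackets occur for $q=3$. They are $[v_0,v_3]=z$ and $[v_1,v_2]=-3z$; the second follows by applying $\operatorname{ad}e_a$ to $[v_0,v_2]=0$. Each formula in (b) now follows by substitution in
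$$\exp(t\operatorname{ad}e_a)v_n=\sum_{p\ge n}\binom pn t^{p-n}v_p,\qquad \exp x\exp y=\exp\bigl(x+y+\tfrac12[x,y]\bigr),$$
where $x,y$ lie in the span of the $v_n$ and $z$. For example, both sides of the last relation for $q=3$ equal $\exp(tuv_1+t^2uv_2+t^3uv_3+\frac12t^3u^2z)$.

(c) Let $L$ be the plane spanned by the pair $\{\alpha,\beta\}$. The group $\langle s_\alpha,s_\beta\rangle$ acts on $L$ through a finite quotient. Sum the translates of $\mathrm{ht}$ over representatives of this quotient. The result is an interior point $f$ of the Tits cone whose restriction to $L$ is invariant, hence zero.

Perturb $f$, keeping it zero on $L$, so that it vanishes on no root outside $L$. After applying an element of $W$, we may assume that $f$ is dominant. Every root on which $f$ vanishes is then a combination of simple roots on which it vanishes. So $L$ is spanned by two simple roots.

It remains to list the orbits of unordered pairs of independent roots in rank two. Type $A_1^2$ has one. Type $A_2$ has one at angle $2\pi/3$ and two at angle $\pi/3$, covered by the two choices of $(a,b)$. In types $B_2$ and $G_2$, an orbit is determined by the two lengths and the angle. There are four and seven possibilities respectively, and (P4) lists them all. ∎

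## 4. Gluing and generating unipotent groups

Let $G$ be a group with homomorphisms $\varphi_\gamma:U_\gamma\to G$ for all $\gamma\in\Phi$. Call a prenilpotent pair *good* if at least one form of its Chevalley relation holds in $G$. Call a nilpotent set *good* if all its pairs are good.

**Lemma 2.** *A nilpotent set $\Psi$ is good if and only if the $\varphi_\gamma$, for $\gamma\in\Psi$, extend to a homomorphism $U_\Psi\to G$. In that case all forms of its Chevalley relations hold in $G$.*

*Proof.* Let $\tilde U$ be the free product of these $U_\gamma$, modulo one form of the relation for each pair. Choose $w$ with $w\Psi\subseteq\Phi^+$, and list $\Psi$ as $\gamma_1,\dots,\gamma_n$ by nondecreasing height of $w\gamma$. In $\tilde U$, each $U_{\gamma_p}$ normalizes $\langle U_{\gamma_{p+1}},\dots,U_{\gamma_n}\rangle$. Hence $\tilde U=U_{\gamma_1}\cdots U_{\gamma_n}$. Such factorizations are unique in $U_\Psi$, so $\tilde U\to U_\Psi$ is an isomorphism. ∎

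**Lemma 3 (gluing).** *Let $\Psi=N\sqcup H$ be nilpotent, and suppose that some linear form is positive on $N$ and zero on $H$. Let $\Gamma\subseteq H$ be a set whose root groups generate $U_H$. If $N$, $H$ and all pairs $\{\nu,\gamma\}$ with $\nu\in N$, $\gamma\in\Gamma$ are good, then $\Psi$ is good.*

*Proof.* The sets $N$ and $H$ are nilpotent. The Chevalley relations and unique factorization give $U_\Psi=U_N\rtimes U_H$. Lemma 2 gives homomorphisms from both factors to $G$; call both $\varphi$. They extend to $U_\Psi$ provided that
$$\varphi(h)\varphi(y)\varphi(h)^{-1}=\varphi(hyh^{-1})\qquad(h\in U_H,\ y\in U_N). \tag{4}$$

Let $h\in U_\gamma$ with $\gamma\in\Gamma$. For $y\in U_\nu$ with $\nu\in N$, equation (4) follows from the Chevalley relation of $\{\nu,\gamma\}$, since all factors on its right side lie in $U_N$. Both sides of (4) are homomorphisms in $y$, so (4) holds for all $y\in U_N$.

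The elements $h$ for which (4) holds for all $y$ form a subgroup of $U_H$. It contains a generating set, so it is $U_H$. ∎

**Lemma 4 (generators).** *Let $J\subseteq I$ be spherical, and put $U=U_{\Phi_J^+}$.*

(a) *If $|J|=2$ and $\beta\in\Phi_J^+$ is not simple, then the $U_\gamma$ with $\gamma\in\Phi_J^+\setminus\{\beta\}$ generate $U$.*

(b) *If $|J|=2$ and $J$ is not a deficient edge, then the two simple root groups generate $U$.*

(c) *If $|J|\le3$, then the root groups of the roots $\alpha_i$ and $s_i\alpha_j$, for $i,j\in J$ with $j\neq i$, generate $U$.*

*Proof.* Ranks at most one and type $A_1^2$ are trivial. Type $A_2$ is immediate from (P4).

For $B_2$ and $G_2$, recall that a subset of a nilpotent group generates it if it generates the abelianization. Let $y_\bullet(t)$ be the image of $X_\bullet(t)$ in the abelianization of $U$, written additively. Let $\mathfrak a_n$ be the ideal of $R$ generated by all $t^n-t$. If $\mathfrak a_n\ne R$, then $t^n=t$ holds identically in some residue field. So $\mathfrak a_2=R$ unless $R$ has a quotient $\mathbb F_2$, and $\mathfrak a_3=R$ unless $R$ has a quotient $\mathbb F_2$ or $\mathbb F_3$.

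*Type $B_2$.* By (P4), $y_{a'}(tu)=y_{b'}(t^2u)$. Taking $t=1$ gives $y_{a'}=y_{b'}$, which proves (a) and (c). It follows that $y_{b'}$ vanishes on $\mathfrak a_2$, which proves (b).

*Type $G_2$.* The relations (P4) give, in turn,
$$y_{b''}=0,\qquad 3y_{b'}=0,\qquad 2y_{a''}=0,\qquad y_{a'}(tu)=y_{a''}(t^2u)+y_{b'}(t^3u).$$
Taking $t=1$ gives $y_{a'}=y_{a''}+y_{b'}$, so $y_{a''}=3y_{a'}$ and $y_{b'}=-2y_{a'}$. This proves (a) and (c). It also gives
$$y_{a''}\bigl((t^2-t)u\bigr)+y_{b'}\bigl((t^3-t)u\bigr)=0.$$
The two terms are killed by 2 and 3 respectively, so both vanish. Thus $y_{a''}(\mathfrak a_2)=y_{b'}(\mathfrak a_3)=0$, which proves (b).

*Rank three.* By the rank two case of (c), we need only obtain the root groups of roots involving all three simple roots. By Lemma 1(c), we may apply (a) to the positive roots in any plane of $\Phi_J$.

In $A_3$, the only such root is the non-simple root $\alpha_1+(\alpha_2+\alpha_3)$ of a plane of type $A_2$.

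In $B_3$ and $C_3$, take the simple roots $\varepsilon_1-\varepsilon_2$, $\varepsilon_2-\varepsilon_3$, $c\varepsilon_3$, with $c=1$ or $2$. There are three such roots. Two of them,
$$\varepsilon_1+\varepsilon_3=(\varepsilon_1-\varepsilon_2)+(\varepsilon_2+\varepsilon_3),\qquad \varepsilon_1+\varepsilon_2=(\varepsilon_1-\varepsilon_3)+(\varepsilon_2+\varepsilon_3),$$
are obtained in planes of type $A_2$. The third, $c\varepsilon_1$, is non-simple in a plane of type $B_2$. The other positive roots of that plane are $\varepsilon_1\pm\varepsilon_3$ and $c\varepsilon_3$, which we already have. ∎

## 5. Proof of Theorem A

Take $G=\mathrm{PSt}$. Classical pairs are good, and goodness is $W$-invariant. By Lemma 2, applied to the sets $\theta(\alpha,\beta)$, it suffices to prove that every prenilpotent pair is good.

### Case (1)

We show that every $\Phi_w$ is good, by induction on $\ell(w)$. If $\ell(w)\le2$, all its pairs are classical.

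Otherwise fix a reduced word for $w$. Put $d=2$ if its last two letters form a deficient edge, and $d=1$ if not. Let $J$ be the set of nodes occurring among its last $d+1$ letters. By hypothesis $J$ is spherical. The shortest element $u$ of $wW_J$ satisfies $\ell(u)\le\ell(w)-d-1$.

Put $N=\Phi_u$ and $H=u\Phi_J^+$, and let $w_J$ be the longest element of $W_J$. By (1), the nilpotent set $\Psi=\Phi_{uw_J}$ equals $N\sqcup H$ and contains $\Phi_w$. The roots in $u^{-1}N$ are negative and lie outside $\Phi_J$. So the linear form sending $\gamma$ to minus the sum of the coefficients of $u^{-1}\gamma$ outside $J$ is positive on $N$ and zero on $H$.

The set $N$ is good by induction, and $H$ is good because its pairs are classical. By Lemma 4(b,c), the group $U_H$ is generated by the root groups of
$$\Gamma=\bigcup_{v\in W_J,\ \ell(v)\le d}u\Phi_v.$$
Each pair $\{\nu,\gamma\}$ with $\nu\in N$ and $\gamma\in\Gamma$ lies in some $\Phi_{uv}$ with $\ell(uv)\le\ell(u)+d<\ell(w)$. It is therefore good by induction. By Lemma 3, $\Psi$ is good, and hence so is $\Phi_w$. ∎

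### Case (2)

We use the following standard facts about irreducible affine diagrams [K, Chapters 4–6, in particular 5.8]. Proper subdiagrams are spherical. The space $V$ has a $W$-invariant positive semidefinite form, whose radical is spanned by a $W$-fixed vector $\delta$ of positive height. Roots have nonzero length, and only finitely many lengths occur. The Tits cone contains every linear form that is positive on $\delta$.

Suppose that some prenilpotent pair is not good. Among all roots belonging to such pairs, choose $\alpha$ **of maximal length**, and let $\{\alpha,\beta\}$ be such a pair.

Two roots that are independent modulo $\delta$ span a positive definite plane, so they form a classical pair. Therefore $\alpha\equiv c\beta\pmod{\mathbb R\delta}$ for some $c\ne0$. Moreover $c>0$. Otherwise prenilpotence would force the $W$-fixed vector $\alpha-c\beta$ to have both positive and negative height.

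Applying an element of $W$ to the pair, we may assume that $\beta\in\Phi_J$ for an edge $J=\{i,j\}$. This edge is spherical because the rank is at least 3. Applying an element of $W_J$, we may also assume that
$$(\beta,\alpha_i)\ge0,\qquad(\beta,\alpha_j)\ge0.$$
Then $\beta$ is positive, and it is not simple because $(\alpha_i,\alpha_j)<0$. Since $\{\alpha,\beta\}$ is not classical, $\alpha$ lies outside the span of $\Phi_J$. Put
$$\Psi=\Phi\cap(\mathbb N\alpha+\mathbb N\alpha_i+\mathbb N\alpha_j),\qquad H=\Phi_J^+,\qquad N=\Psi\setminus H.$$
The coefficient of $\alpha$ is zero on $H$ and positive on $N$.

Write $\nu\in N$ as $m\alpha+\sigma$, with $m\ge1$ and $\sigma\in\mathbb N\alpha_i+\mathbb N\alpha_j$. Since $(\alpha,\sigma)=c(\beta,\sigma)\ge0$, we have
$$|\nu|^2\ge m^2|\alpha|^2+|\sigma|^2.$$
Hence $\Psi$ is finite, and **every root of $N$ other than $\alpha$ is longer than $\alpha$**.

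Next we check that $\Psi$ is nilpotent. Choose a linear form $f$ with $f(\alpha_i)=f(\alpha_j)=1$ and $f(\delta)=0$. Then $f(\alpha)=cf(\beta)>0$, so $f$ is positive on $\Psi$. For small $\eta>0$, the forms $f+\eta\,\mathrm{ht}$ and $-f+\eta\,\mathrm{ht}$ lie in the Tits cone and are respectively positive and negative on $\Psi$. Elements of $W$ making them dominant send $\Psi$ into $\Phi^+$ and $\Phi^-$ respectively. So $\Psi$ is prenilpotent, and its definition makes it nilpotent.

Now apply Lemma 3 with $\Gamma=H\setminus\{\beta\}$, whose root groups generate $U_H$ by Lemma 4(a). The pairs to be checked are of three kinds.

- Pairs in $H$, and the pair $\{\alpha,\alpha\}$, are classical.
- Pairs containing a root of $N\setminus\{\alpha\}$ are good, by the maximality of $|\alpha|$.
- Pairs $\{\alpha,\gamma\}$ with $\gamma\in\Gamma$ are independent modulo $\delta$, hence classical.

Thus $\Psi$ is good. It contains $\alpha$ and $\beta$, a contradiction. ∎

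## 6. Proof of Theorem B

Now $A$ is arbitrary.

**Lemma 5.** *Let $\Omega$ be a $W$-set with points $\omega_i$, for $i\in I$. Suppose that $p_{ij}\omega_j=\omega_{k(i,j)}$ whenever $i\ne j$ and $m_{ij}<\infty$. Then $\alpha_i\mapsto\omega_i$ extends to a $W$-equivariant map $\Phi\to\Omega$.*

*Proof.* We must show that $w\alpha_j=\alpha_l$ implies $w\omega_j=\omega_l$. We use induction on $\ell(w)$, the case $w=1$ being trivial.

Choose $i$ with $w\alpha_i<0$; then $i\ne j$. Write $w=uv$, with $v\in W_{\{i,j\}}$ and $u$ shortest in its coset. By (1), $u$ preserves signs on $\Phi_{\{i,j\}}$, so $v\alpha_i<0$ and $v\alpha_j>0$. Also, $u$ does not decrease heights on $\Phi^+_{\{i,j\}}$. Hence $v\alpha_j$ has height one, say $v\alpha_j=\alpha_k$.

The element $vs_j=s_kv$ sends $\alpha_j$ to $-\alpha_k$. It sends $\alpha_i$ to a negative root too, because $v\alpha_i$ is a negative root other than $-\alpha_k$. So $W_{\{i,j\}}$ is finite and $vs_j$ is its longest element. This means that $v=p_{ij}$, and therefore $v\omega_j=\omega_k$. Since $u\alpha_k=\alpha_l$ and $\ell(u)<\ell(w)$, induction gives $w\omega_j=u\omega_k=\omega_l$. ∎

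Let $G$ be the group presented by (P1)–(P5). We construct mutually inverse homomorphisms between $G$ and $\mathrm{PSt}$.

**Step 1: the map $\pi:G\to\mathrm{PSt}$.** Send $X_i(t)$ to $x_{e_i}(t)$, and $S_i$ to $\sigma_i=\tilde s_{e_i}(1)$. By (3), conjugation by $\sigma_i$ sends $x_e(t)$ to $x_{s_i^*e}(t)$. It therefore sends $\tilde s_e(1)$ to $\tilde s_{s_i^*e}(1)$. Also $\tilde s_{-e}(1)=\tilde s_e(1)^{-1}$.

Consequently (P2) follows from (2), and (P3) follows from Lemma 1(a). Relation (P1) is clear, (P4) is Lemma 1(b), and (P5) follows directly from (3). So $\pi$ is a homomorphism. It is onto, because every root group is conjugate to a simple one by a word in the $\sigma_i$.

The same argument, with $s_e^*$ in place of $\tilde s_e(1)$, shows that the $s_i^*$ satisfy the first relations of (P2) and (P3).

**Step 2: root groups in $G$.** Consider the pairs $(e,X)$, where $e\in E$ and $X:R\to G$ is a homomorphism. Identify $(e,X)$ with $(-e,\,t\mapsto X(-t))$. A class $[e,X]$ with $e\in E_\alpha$ is simply a homomorphism $U_\alpha\to G$. Put $\omega_j=[e_j,X_j]$, and define permutations of the set of classes by
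$$\mu_i[e,X]=[s_i^*e,\ S_iXS_i^{-1}].$$

The $\mu_i$ satisfy the braid relations and $\mu_i^2\mu_j\mu_i^{-2}=\mu_j^{\pm1}$, because both the $s_i^*$ and the $S_i$ do, with the same signs. The latter relations show that $T=\langle\mu_i^2:i\in I\rangle$ is normal in $M=\langle\mu_i:i\in I\rangle$.

By (2) and (P2), $T$ fixes every $\omega_j$. Being normal, it fixes the union $\Omega$ of their $M$-orbits pointwise. So $s_i\mapsto\mu_i$ defines an action of $W$ on $\Omega$. By Lemma 1(a) and (P3), this action satisfies the hypothesis of Lemma 5.

Lemma 5 now assigns a class to each root $\alpha$. By equivariance, this class is a homomorphism $\varphi_\alpha:U_\alpha\to G$. Writing $X_e(t)=\varphi_\alpha(x_e(t))$ for $e\in E_\alpha$, we have
$$X_{e_i}=X_i,\qquad S_iX_e(t)S_i^{-1}=X_{s_i^*e}(t). \tag{5}$$

**Step 3: the Chevalley relations.** By (5), (P4) and Lemma 1(b,c), every classical pair is good in $G$. If $\{\alpha,\beta\}$ is classical, so are all pairs in $\theta(\alpha,\beta)$. Lemma 2 therefore shows that all forms of its Chevalley relation hold in $G$.

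**Step 4: the relations (3).** Since $\tilde s_i(-1)=\tilde s_i(1)^{-1}$, (P5) gives $\tilde s_i(r)=\tilde h_i(r)S_i$. We claim that, for every root $\beta$,
$$\tilde h_i(r)X_c(t)\tilde h_i(r)^{-1}=X_c\bigl(r^{\langle\alpha_i^\vee,\beta\rangle}t\bigr)\quad\text{for all }i,r,t\text{ and }c\in E_\beta. \tag{6}$$

For $\beta=\pm\alpha_j$ this is (P5). Hence $\tilde h_i(r)$ conjugates $S_j=\tilde s_j(1)$ to $\tilde s_j(r')=\tilde h_j(r')S_j$, where $r'=r^{A_{ij}}$. If (6) holds for $\beta$, it follows that $\tilde h_i(r)$ conjugates $S_j^{-1}X_c(t)S_j$ to
$$S_j^{-1}\tilde h_j(r')^{-1}X_c\bigl(r^{\langle\alpha_i^\vee,\beta\rangle}t\bigr)\tilde h_j(r')S_j
=S_j^{-1}X_c\bigl(r^{\langle\alpha_i^\vee,\beta\rangle-A_{ij}\langle\alpha_j^\vee,\beta\rangle}t\bigr)S_j.$$
The last exponent is $\langle\alpha_i^\vee,s_j\beta\rangle$. By (5), this is (6) for $s_j\beta$. So (6) holds for all roots.

Equations (5) and (6), with $\tilde s_i(r)=\tilde h_i(r)S_i$, give (3) for $e=e_i$. Conjugating by words in the $S_j$ gives it for all $e\in W^*e_i$. By (2), the relation (3) for $(-e,r)$ is the same as the one for $(e,-r)$. Thus (3) holds for every $e\in E$.

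Steps 2–4 give a homomorphism $\rho:\mathrm{PSt}\to G$ with $\rho(x_e(t))=X_e(t)$. We have $\rho\pi(X_i(t))=X_i(t)$ and $\rho\pi(S_i)=\tilde s_i(1)=S_i$. So $\rho\pi$ is the identity. Since $\pi$ is onto, it is an isomorphism.

Finally, each relation in (P1)–(P5) involves at most two nodes and depends only on the corresponding submatrix. This is the assertion about direct limits. ∎
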